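\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Bic}{Bic}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\ov}{\overline}
\newcommand{\pd}{\pi_\downarrow}
\newcommand{\pu}{\pi^\uparrow}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
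\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{Lattices of Regular Closed Subcategories and Torsion Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garver and McConville obtained the oriented exchange graph of a type
$\mathbb A$ quiver or an oriented cycle as a quotient of a congruence-uniform
lattice of biclosed subcategories. We replace biclosed sets by regular closed
sets and prove the quotient theorem for the torsion classes of every finite
dimensional algebra. The covering lattice is orthocomplemented and can be
chosen completely semidistributive. For every $\tau$-tilting finite algebra it
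can be chosen finite and congruence-uniform. For cluster-tilted algebras of
types $\mathbb A$, $\mathbb D$, and $\mathbb E$, the regular closed sets of
indecomposable modules already form such a lattice. We also determine the
finite type quivers whose biclosed subcategories form a lattice: they are
those for which no indecomposable module has an oriented cycle in its support.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The torsion classes of a finite dimensional algebra $\Lambda$ form a complete
lattice $\tors(\Lambda)$. If $Q$ is a quiver of \textbf{finite type} (i.e., one
that is mutation-equivalent to a Dynkin quiver) and $\Lambda$ is its
cluster-tilted algebra, then the Hasse diagram of this lattice is the oriented
exchange graph of $Q$ (see \cite{BY}). For a Dynkin quiver one obtains a
Cambrian lattice, which is a quotient of the weak order \cite{Reading}. Our aim
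is to find a lattice that plays the role of the weak order for an arbitrary
algebra.

Garver and McConville \cite{GM} did this when $Q$ is of type $\mathbb A$ or is
an oriented cycle. They showed that the \textbf{biclosed subcategories} form a
congruence-uniform lattice $\mathcal{BIC}(Q)$, and their main theorem gives a
lattice quotient map $\pd:\mathcal{BIC}(Q)\to\tors(\Lambda)$. They left the
other finite type quivers open, expecting that the definition would have to be
refined. Palu, Pilaud, and Plamondon \cite{PPP} proved the corresponding theorem
for all $\tau$-tilting finite gentle algebras, using biclosed sets of strings,
and Garver, McConville, and Mousavand \cite{GMM} interpreted such lattices
through torsion shadows. These are the closest results known to us. Meanwhile,
Demonet, Iyama, Reading, Reiten, and Thomas \cite{DIRRT} proved by other means
that $\tors(\Lambda)$ is always completely semidistributive, and is
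congruence-uniform when finite. As the introduction of \cite{PPP} points out,
that work leaves open the problem of finding a general notion of biclosed set.
The original notion does not give a lattice for all algebras \cite{GMM}.

We solve this problem using \textbf{regular closed} sets (i.e., closures of
co-closed sets). Santocanale and Wehrung \cite{SW} studied these for abstract
closure spaces, and we take the idea of using them from that paper. We apply it
to a set $\cP$ of modules equipped with the extension closure, obtaining a
complete ortholattice $\Reg(\cP)$.

Our first result holds for \emph{every} finite dimensional algebra: as soon as
$\cP$ contains the bricks, $\pd:\Reg(\cP)\to\tors(\Lambda)$ is a complete
lattice quotient map, and it has a section that is a complete lattice embedding
(see Theorem~\ref{main}). We then show that the covering lattice can be chosen
completely semidistributive for every algebra, and finite and
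congruence-uniform for every $\tau$-tilting finite algebra. For a
representation-finite algebra, it can be chosen to consist of sets of
indecomposables. For every finite type quiver, $\Reg(\ind\Lambda)$ itself is
congruence-uniform (see Theorem~\ref{maincu}). It equals $\mathcal{BIC}(Q)$ for
the quivers of \cite{GM}, and it is the weak order for all Dynkin quivers.
Finally, we determine exactly which finite type quivers need the refinement
(see Theorem~\ref{classification}).

Sections~\ref{prelim} and~\ref{lattices} collect the published results that we
use. In Section~\ref{regular}, we isolate a property of $\cP$, called
mergeability, that forces $\Reg(\cP)$ to be semidistributive. In
Section~\ref{subcats}, we state the main theorems and deduce them from lemmas
proved in Sections~\ref{maps} and~\ref{additional}. The comparison with
biclosed subcategories occupies Section~\ref{biclosed}.

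The lattices of \cite{GM} are also polygonal. We do not study that property
here, and we do not claim that $\Reg(\cP)$ is semidistributive for every choice
of $\cP$.

\section{Preliminaries}\label{prelim}

\subsection{Modules and torsion classes}

We work over an algebraically closed field $\Bbbk$. Algebras are basic, and
algebras and modules are finite dimensional. We identify isomorphic modules and
write $\ind\Lambda$ for the set of indecomposables. In order to treat
coverings, we also allow $\Lambda$ to be a locally bounded category in this
subsection, in Sections~\ref{regular} and~\ref{maps}, and in
Lemmas~\ref{dynkin} and~\ref{directedmerge}.

For a set $\cX$ of modules, $\Filt(\cX)$ consists of the modules having a
finite filtration with all factors in $\cX$. It contains $0$ and is closed
under extensions. A \textbf{torsion class} $\cT$ is a class of modules that
contains $0$ and is closed under quotients and extensions. The class
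$\cT^\perp:=\{N:\Hom(\cT,N)=0\}$ is closed under submodules and extensions, and
every module $M$ has a submodule $tM\in\cT$ with $M/tM\in\cT^\perp$.

A \textbf{brick} is a nonzero module whose nonzero endomorphisms are
invertible. An algebra is \textbf{$\tau$-tilting finite} if and only if it has
finitely many bricks \cite{DIJ}. The following facts are well known (compare
\cite[Section 3]{DIRRT}).

\begin{lemma}\label{bricks}
Let $\cT$ and $\cT'$ be torsion classes.
\begin{itemize}
\item[a)] For every $M\ne0$, some brick is both a submodule and a quotient of $M$.
\item[b)] Every module in $\cT$ is filtered by bricks in $\cT$.
\item[c)] If $\cT'\cap\cT^\perp$ contains no brick, then $\cT'\subseteq\cT$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a shortest nonzero module that is both a submodule and a quotient of $M$.
The image of any nonzero endomorphism of it has the same two properties, so it
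is a brick. This proves a), and b) follows by induction on length. In c), part
a) gives $\cT'\cap\cT^\perp=\{0\}$, so $M/tM=0$ for all $M\in\cT'$.
\end{proof}

\subsection{Representation-directed algebras}

An algebra $A$ is \textbf{representation-directed} if it is
representation-finite and there is no cycle of nonzero non-isomorphisms between
indecomposable modules. Quotients of $A$ inherit this property. When $A$ has
finite global dimension, its \textbf{Euler form} is the integral quadratic form
with $q(\dv M)=\sum_{i}(-1)^i\dim\Ext^i_A(M,M)$. We put
$(\alpha,\beta):=q(\alpha+\beta)-q(\alpha)-q(\beta)$. A \textbf{positive root}
is a nonnegative integer vector $\alpha$ with $q(\alpha)=1$.

\begin{proposition}[{\cite[Section 2.4]{Ringel}, \cite[Chapter IX]{ASS}}]\label{directed}
Let $A$ be representation-directed.
\begin{itemize}
\item[a)] The quiver of $A$ has no oriented cycle. For $X,Y\in\ind A$, we have
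$\Ext^1_A(X,X)=0$, and at least one of $\Ext^1_A(X,Y)$ and $\Ext^1_A(Y,X)$
vanishes.
\item[b)] A sincere indecomposable module is faithful. If one exists, then $A$
has global dimension at most $2$.
\item[c)] If $A$ has global dimension at most $2$, then $q(\alpha)\ge1$ for
every nonzero nonnegative integer vector $\alpha$, and $M\mapsto\dv M$ is a
bijection from $\ind A$ to the positive roots.
\end{itemize}
\end{proposition}

We call $\Lambda$ \textbf{support-directed} if $\Lambda/\ann M$ is
representation-directed for every $M\in\ind\Lambda$. Since $M$ is sincere over
$\Lambda/\ann M$, all parts of Proposition~\ref{directed} then apply to this
quotient.

\subsection{Cluster-tilted algebras}\label{cluster}

Let $\cD$ be the bounded derived category of a Dynkin quiver. It has no cycle of
nonzero non-isomorphisms between indecomposables, and each object has nonzero
maps to only finitely many indecomposables. Let $F:=\tau^{-1}[1]$, let
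$\cC:=\cD/F$ be the cluster category, and let $T=\bigoplus_iT_i$ be a basic
cluster-tilting object of $\cC$. The algebra $\Lambda=\End_\cC(T)$ is
\textbf{cluster-tilted of Dynkin type}. These algebras are
representation-finite, and they correspond to the finite type quivers
\cite{BMR1,BMR2}. Let $\widetilde T\subseteq\cD$ be the preimage of $\add T$.

\begin{proposition}\label{clusterfacts}
With this notation, the following hold.
\begin{itemize}
\item[a)] \cite{BMR1} Every indecomposable $\Lambda$-module has the form
$\Hom_\cC(T,X)$ with $X$ indecomposable.
\item[b)] \cite[Proposition 1.5]{BMRRT} For indecomposable $X,Y\in\cD$, there
is at most one $d\in\mathbb Z$ with $\Hom_\cD(F^dY,X)\ne0$.
\item[c)] \cite[Section 4]{KZ} The functor
$Y\mapsto\Hom_\cD(-,Y)|_{\widetilde T}$ induces an equivalence from
$\cD/\widetilde T[1]$ to the category of $\widetilde T$-modules.
\end{itemize}
\end{proposition}

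\begin{proposition}[\cite{FZ,BMR2}]\label{relations}
A finite type quiver $Q$ has no loops, $2$-cycles, or multiple arrows, and its
chordless cycles are oriented. Each arrow $j\to i$ lies on at most two chordless
cycles. The cluster-tilted algebra of $Q$ is $\Bbbk Q/I$, where $I$ has one
generator for each arrow $j\to i$ on a chordless cycle. This generator is a
linear combination, with nonzero coefficients, of the paths from $i$ to $j$ that
complete the arrow to a chordless cycle.
\end{proposition}

We regard the \textbf{support} of a module as a full subquiver of $Q$.

\begin{corollary}\label{tree}
Let $\Lambda$ be cluster-tilted of Dynkin type. If the support $R$ of
$M\in\ind\Lambda$ has no oriented cycle, then $R$ is a Dynkin quiver and
$\Lambda/\ann M=\Bbbk R$.
\end{corollary}

\begin{proof}
The quiver $R$ is connected and has no chordless cycle, so it is a tree. No path
occurring in a generator of $I$ lies in $R$. Hence deleting the other vertices
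gives the quotient $\Bbbk R$, which must be representation-finite. Now apply
Proposition~\ref{directed} b).
\end{proof}

\subsection{Coverings}

\begin{proposition}[{\cite[Sections 1--3]{BG}}]\label{cover}
Let $\Lambda$ be connected and representation-finite, and let
$p:\widetilde\Gamma\to\Gamma$ be the universal cover of its Auslander--Reiten
quiver, with group $G$. Then $\widetilde\Gamma$ has no oriented cycle, and its
mesh category is the category of indecomposable modules over a locally
representation-finite category $\tL$ on which $G$ acts. Moreover,
\begin{equation}\label{homcover}
\Hom_\Lambda(pX,pY)\cong\bigoplus_{g\in G}\Hom_{\tL}(X,gY)
\qquad\text{for }X,Y\in\ind\tL.
\end{equation}
\end{proposition}

In particular, $\tL$ is support-directed, and $p$ identifies the $G$-orbits in
$\ind\tL$ with the elements of $\ind\Lambda$.

\section{Lattice properties}\label{lattices}

\subsection{Quotients and semidistributivity}

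A map of complete lattices is \textbf{complete} if it preserves arbitrary meets
and joins. If order-preserving maps $f$ and $g$ satisfy
$f(x)\le y\Leftrightarrow x\le g(y)$, then $f$ preserves arbitrary joins and $g$
preserves arbitrary meets. An \textbf{ortholattice} is a lattice with
$\hat0$, $\hat1$, and an order-reversing involution $x\mapsto x^*$ such that
$x\wedge x^*=\hat0$.

A complete lattice is \textbf{completely semidistributive} if, for every
nonempty family $(y_i)$,
\[
x\wedge y_i=z\ \text{ for all } i\qquad\Longrightarrow\qquad
x\wedge\bigvee_iy_i=z,
\]
and the dual implication also holds. For finite lattices this is ordinary
semidistributivity.

\subsection{Doublings}

Let $C$ be an order-convex subset of a finite lattice $L$. The
\textbf{doubling} $L[C]$ is the set $(L\setminus C)\sqcup(C\times\{0,1\})$. It is
ordered by declaring $x\le y$ when this holds for the images in $L$, unless
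$x\in C\times\{1\}$ and $y\in C\times\{0\}$. A finite lattice is
\textbf{congruence-uniform} if it arises from the one-element lattice by a
sequence of doublings of intervals.

\begin{theorem}[\cite{Day}]\label{day}
A finite lattice is congruence-uniform if and only if it is semidistributive and
arises from the one-element lattice by a sequence of doublings of order-convex
subsets.
\end{theorem}

\section{Regular closed sets}\label{regular}

Let $\cP$ be a set of nonzero modules. A \textbf{decomposition} of $M\in\cP$ is
a list $(A_1,\dots,A_r)$ of elements of $\cP$ that are, in some order, the
factors of a filtration of $M$. If $r\ge2$, every term is shorter than $M$. We
define a closure operator on $\cP$ by
\[
\ov\cX:=\cP\cap\Filt(\cX).
\]
A set $\cU\subseteq\cP$ is \textbf{co-closed} if its complement is closed.
Equivalently, every decomposition of an element of $\cU$ has a term in $\cU$.
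The largest co-closed subset of $\cX$ is its \textbf{interior}
$\cX^\circ:=\cP\setminus\ov{\cP\setminus\cX}$.

\begin{definition}
A set $\cX\subseteq\cP$ is \textbf{biclosed} if it is closed and co-closed. It
is \textbf{regular closed} if $\cX=\ov{\cX^\circ}$. We write
$\Bic(\cP)\subseteq\Reg(\cP)$ for the resulting posets, ordered by inclusion.
\end{definition}

The next lemma holds for any closure operator with $\ov\emptyset=\emptyset$.

\begin{lemma}[{\cite[Section 2]{SW}}]\label{reg}
The poset $\Reg(\cP)$ is a complete ortholattice, with
\[
\bigvee_i\cX_i=\ov{\bigcup_i\cX_i},\qquad
\bigwedge_i\cX_i=\ov{\Big(\bigcap_i\cX_i\Big)^\circ},\qquad
\cX^*=\ov{\cP\setminus\cX}.
\]
\end{lemma}

\subsection{Semidistributivity}

Every finite ortholattice arises from some closure space \cite[Section 2]{SW},
so semidistributivity requires further input. For the closure space of connected
subsets of a finite graph, congruence-uniformity is proved in \cite{SW}. For
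modules we use the following condition.

\begin{definition}\label{mergeable}
The set $\cP$ is \textbf{mergeable} if every decomposition $(A_1,\dots,A_r)$ of
a module $M\in\cP$ with $r\ge2$ can be renumbered so that, for some $B,C\in\cP$,
\begin{itemize}
\item[i)] $(A_1,B)$ is a decomposition of $M$;
\item[ii)] $(A_1,A_2)$ is a decomposition of $C$;
\item[iii)] $(C,A_3,\dots,A_r)$ is a decomposition of $M$.
\end{itemize}
\end{definition}

\begin{example}\label{subquotients}
If $\cP$ is closed under nonzero subquotients, then it is mergeable. Given a
filtration $0\subset M_1\subset\dots\subset M_r=M$, take $B=M/M_1$ and $C=M_2$.
\end{example}

\begin{lemma}\label{binary}
Let $\cP$ be mergeable. Every $M\in\ov\cX\setminus\cX$ has a decomposition
$(A,B)$ with $A,B\in\ov\cX$. Hence $\cX$ is closed if and only if it contains
each element of $\cP$ that is an extension of two elements of $\cX$.
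\end{lemma}

\begin{proof}
Start from a decomposition with terms in $\cX$, and apply ii) and iii) until two
terms remain. The second assertion follows by induction on length.
\end{proof}

\begin{theorem}\label{sd}
If $\cP$ is mergeable, then $\Reg(\cP)$ is completely semidistributive.
\end{theorem}

\begin{proof}
The lattice is self-dual, so it suffices to check one implication. Suppose that
$\cX\wedge\cY_i=\cZ$ for all $i$, and put
$\cU:=(\cX\cap\bigvee_i\cY_i)^\circ$. By Lemma~\ref{reg}, we must show that
$\cU\subseteq\cZ$. Suppose not, and choose $M\in\cU\setminus\cZ$ of minimum
length.

Let $\cU'$ consist of $M$ and the elements of $\cU$ shorter than $M$. This set is
co-closed, and $\cU'\setminus\{M\}\subseteq\cZ$. If $M$ belonged to some
$\cY_i$, we would have $\cU'\subseteq(\cX\cap\cY_i)^\circ\subseteq\cZ$. Thus $M$
belongs to no $\cY_i$.

Since $M\in\bigvee_i\cY_i$, it has a decomposition $(A_1,\dots,A_r)$ with terms
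in $\bigcup_i\cY_i$. Choose one with $r$ minimal. Then $r\ge2$. Renumber and
choose $B$ and $C$ as in Definition~\ref{mergeable}, and let $A_1\in\cY_s$ and
$A_2\in\cY_t$. As $\cU$ is co-closed, one of $A_1$ and $B$ lies in $\cU$. That
module is shorter than $M$, so it lies in $\cZ$.

If $B\in\cZ\subseteq\cY_s$, then $M\in\cY_s$ by i), which we have excluded. If
$A_1\in\cZ\subseteq\cY_t$, then $C\in\cY_t$ by ii), and iii) contradicts the
minimality of $r$.
\end{proof}

\subsection{Congruence-uniformity}

Given an equivalence relation $\sim$ on $\cP$, call a subset \textbf{saturated}
if it is a union of classes. We say that $\sim$ is \textbf{compatible} if
equivalent modules have the same length and closures of saturated sets are
saturated. In that case Lemma~\ref{reg} shows that the saturated regular closed
sets form a complete sublattice of $\Reg(\cP)$, stable under
$\cX\mapsto\cX^*$. We denote it by $\Reg(\cP,\sim)$. Equality is always
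compatible.

\begin{theorem}\label{cu}
If $\cP$ is mergeable and $\sim$ is compatible with finitely many classes, then
$\Reg(\cP,\sim)$ is congruence-uniform.
\end{theorem}

\begin{proof}
The lattice is finite, and it is semidistributive by Theorem~\ref{sd}. By
Theorem~\ref{day}, it remains to build it by doubling convex subsets. We do this
by induction on the number of classes, without using mergeability. The case
$\cP=\emptyset$ is trivial.

Let $\cK$ be a class of modules of maximum length, and let
$\cP_0:=\cP\setminus\cK$. No element of $\cK$ occurs in a decomposition of an
element of $\cP_0$. Hence $\sim$ is compatible on $\cP_0$, and intersection with
$\cP_0$ commutes with closure and interior. It therefore maps $\Reg(\cP,\sim)$
to $L:=\Reg(\cP_0,\sim)$. Define an up-set and a down-set of $L$ by
\[
L^+:=\{\cX\in L:\cK\subseteq\Filt(\cX)\},\qquad
L^-:=\{\cX\in L:\cK\subseteq\Filt(\cP_0\setminus\cX)\}.
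\]
By compatibility, if one of these inclusions fails, then its two sides are
disjoint. The set $C:=L\setminus(L^+\cup L^-)$ is convex.

The only possible preimages of $\cX\in L$ are $\cX$ and $\cX\cup\cK$. Let $\cU$
be the interior of $\cX$ in $\cP_0$, so that $\Filt(\cU)=\Filt(\cX)$. In $\cP$,
the interior of $\cX$ is $\cU$. The interior of $\cX\cup\cK$ is $\cU$ if
$\cX\in L^-$, and is $\cU\cup\cK$ otherwise. Consequently,
\begin{align*}
\cX\in\Reg(\cP,\sim)&\iff\cX\notin L^+,\\
\cX\cup\cK\in\Reg(\cP,\sim)&\iff\cX\in L^+\text{ or }\cX\notin L^-.
\end{align*}
So elements of $C$ have two preimages, and all other elements have one.

Now let $\cX\subseteq\cY$ in $L$. A preimage of $\cX$ is contained in a preimage
of $\cY$ unless the two preimages are $\cX\cup\cK$ and $\cY$. In that case
$\cY\notin L^+$, so $\cX\notin L^+$. This forces $\cX\notin L^-$, and so
$\cY\notin L^-$. Thus both $\cX$ and $\cY$ lie in $C$. We conclude that
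$\Reg(\cP,\sim)\cong L[C]$.
\end{proof}

\section{Regular closed subcategories}\label{subcats}

Suppose that $\cP$ contains every brick. For instance, $\cP$ may be the set of
bricks, the set $\ind\Lambda$, or the set $\cS(\Lambda)$ of nonzero subquotients
of bricks. For $\cX\in\Reg(\cP)$, define
\begin{align*}
\pd(\cX)&:=\{M:\text{every quotient of $M$ lies in }\Filt(\cX)\},\\
\pu(\cX)&:=\cP\setminus\pd(\cX)^\perp.
\end{align*}
These maps are modeled on those of \cite[Section 6]{GM}. When
$\cP=\ind\Lambda$, we identify $\cX$ with $\add\cX$ and call it a
\textbf{regular closed subcategory}.

\begin{theorem}\label{main}
Let $\Lambda$ be any finite dimensional algebra, and let $\cP$ be any set of
nonzero modules containing the bricks. Then
\[
\pd:\Reg(\cP)\longrightarrow\tors(\Lambda)
\]
is a complete lattice quotient map. Its fiber over $\cT$ is the interval
$[\cT\cap\cP,\ \cP\setminus\cT^\perp]$. The section $\cT\mapsto\cT\cap\cP$ is a
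complete lattice embedding.
\end{theorem}

\begin{proof}
The map takes values in $\tors(\Lambda)$ by Lemma~\ref{sandwich}. The sets
$\cT\cap\cP$ and $\cP\setminus\cT^\perp$ lie in $\Reg(\cP)$ by
Lemma~\ref{torsbic}. The two equivalences of Lemma~\ref{adjoint} show that $\pd$
preserves all meets and all joins, and that its fibers are as stated. The fibers
are nonempty since $\cT\cap\cT^\perp=\{0\}$. The first equivalence also shows
that the section preserves joins. It preserves meets because
$\bigcap_i(\cT_i\cap\cP)=(\bigcap_i\cT_i)\cap\cP$ is already biclosed.
\end{proof}

The proof uses only Section~\ref{maps}, so it is also valid for locally bounded
categories.

\begin{theorem}\label{maincu}
In each case below, $\tors(\Lambda)$ is both a lattice quotient, via $\pd$, and
a sublattice of the indicated ortholattice.
\begin{itemize}
\item[a)] For any $\Lambda$, the lattice $\Reg(\cS(\Lambda))$ is completely
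semidistributive.
\item[b)] If $\Lambda$ is $\tau$-tilting finite, then $\cS(\Lambda)$ has a
canonical compatible relation $\sim$ for which $\Reg(\cS(\Lambda),\sim)$ is
finite and congruence-uniform.
\item[c)] If $\Lambda$ is cluster-tilted of Dynkin type, or is
representation-directed, then $\Reg(\ind\Lambda)$ is congruence-uniform.
\item[d)] If $\Lambda$ is connected and representation-finite, then the
$G$-stable elements of $\Reg(\ind\tL)$ form a congruence-uniform lattice, which
$p$ identifies with a lattice of subsets of $\ind\Lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Combine Example~\ref{subquotients} with Theorems~\ref{sd} and~\ref{main}.

b) We define $\sim$ by induction on length. Each brick forms its own class. The
\textbf{profile} of any other $M\in\cS(\Lambda)$ is the set of lists of classes
$([A_1],\dots,[A_r])$ coming from decompositions of $M$ with $r\ge2$. Two
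non-bricks are equivalent if they have the same length and the same profile.

By induction there are finitely many classes of each length. Lengths in
$\cS(\Lambda)$ are bounded, so there are finitely many classes in all. Suppose
that $\cX$ is saturated, $M\in\ov\cX\setminus\cX$, and $M'\sim M$. Then $M$ has a
decomposition with $r\ge2$ terms, all in $\cX$, and so does $M'$. Hence $\sim$ is
compatible, and Theorem~\ref{cu} applies.

By Lemma~\ref{bricks} b), the set $\cT\cap\cS(\Lambda)$ is the closure of the set
of bricks in $\cT$, so it is saturated. Both maps of Theorem~\ref{main} therefore
restrict to $\Reg(\cS(\Lambda),\sim)$.

c) In both cases $\Lambda$ is support-directed; for cluster-tilted algebras this
is Lemma~\ref{clusterdirected}. So the finite set $\ind\Lambda$ is mergeable by
Lemma~\ref{directedmerge}. Apply Theorems~\ref{cu} and~\ref{main}.

d) The set $\ind\tL$ is mergeable by Lemma~\ref{directedmerge}. The group $G$
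acts by exact autoequivalences, so its finitely many orbits define a compatible
relation, and Theorem~\ref{cu} applies. Both maps of Theorem~\ref{main} for $\tL$
are $G$-equivariant. Thus the lattice of $G$-stable torsion classes of $\tL$ is a
quotient and a sublattice of the lattice in question. Finally, a torsion class
amounts to a pair of sets of indecomposables, each of which is the full
$\Hom$-orthogonal of the other on the appropriate side. By \eqref{homcover}, the
map $p$ identifies the $G$-stable pairs for $\tL$ with the pairs for $\Lambda$.
\end{proof}

Together with \cite{BY}, part c) settles the case left open in \cite{GM}.

\begin{corollary}
For every quiver $Q$ of finite type, the oriented exchange graph of $Q$ is the
Hasse diagram of a lattice quotient of the congruence-uniform lattice of regular
closed subcategories over its cluster-tilted algebra.
\end{corollary}

\begin{example}\label{D4}
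Let $Q$ have arrows $1\to2\to4$, $1\to3\to4$, and $4\to1$. It has type
$\mathbb D_4$. Its twelve indecomposables are determined by their supports, which
are
\[
1,\ 2,\ 3,\ 4,\ 12,\ 13,\ 24,\ 34,\ 14,\ 123,\ 234,\ 1234.
\]
The sets $\{1,12\}$ and $\{4,34\}$ are biclosed. Their join in
$\Reg(\ind\Lambda)$ is $\{1,4,12,34,14,1234\}$. This set is not co-closed,
because $(13,24)$ is a decomposition of $1234$.
\end{example}

\section{The maps $\pd$ and $\pu$}\label{maps}

Throughout this section, $\cP$ is a set of nonzero modules that contains every
brick.

\begin{lemma}\label{torsbic}
For each torsion class $\cT$, the sets $\cT\cap\cP$ and $\cP\setminus\cT^\perp$
are biclosed.
\end{lemma}

\begin{proof}
Both $\cT$ and $\cT^\perp$ are closed under extensions. The top factor of a
filtration of a module in $\cT$ lies in $\cT$, and the bottom factor of a
filtration of a module in $\cT^\perp$ lies in $\cT^\perp$. So $\cT\cap\cP$ and
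$\cT^\perp\cap\cP$ are biclosed, as is the complement of the latter.
\end{proof}

\begin{lemma}\label{sandwich}
Let $\cX\in\Reg(\cP)$. Then $\cT:=\pd(\cX)$ is a torsion class, and
$\cT\cap\cP\subseteq\cX\subseteq\pu(\cX)$.
\end{lemma}

\begin{proof}
The class $\cT$ is closed under quotients. A quotient of an extension of $M$ by
$N$ is an extension of a quotient of $M$ by a quotient of $N$, so $\cT$ is also
closed under extensions. Moreover, $\cT\cap\cP\subseteq\ov\cX=\cX$.

Put $\cV:=\cP\setminus\cX$. We claim that $\cT^\perp\subseteq\Filt(\cV)$.
Suppose that $N$ is a counterexample of minimum length. No proper nonzero
quotient of $N$ lies in $\cT^\perp$. Otherwise that quotient and its kernel would
be shorter modules in $\cT^\perp$, which would give $N\in\Filt(\cV)$.

This has two consequences. First, every proper quotient $N'$ of $N$ satisfies
$N'/tN'=0$, so $N'\in\cT\subseteq\Filt(\cX)$. Second, the brick given by
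Lemma~\ref{bricks} a) is a quotient of $N$ lying in $\cT^\perp$, so it is $N$
itself. Hence $N\in\cP$, and $N\in\cX$ because $N\notin\cV$. Now every quotient
of $N$ lies in $\Filt(\cX)$. So $N\in\cT\cap\cT^\perp=\{0\}$, a contradiction.
This proves the claim.

Suppose finally that $M\in\cX\cap\cT^\perp$. Since $\cX=\ov{\cX^\circ}$, the
module $M$ has a submodule $M_1\in\cX^\circ$. Then $M_1\in\cT^\perp$, so the
claim gives $M_1\in\ov\cV=\cP\setminus\cX^\circ$. This contradiction shows that
$\cX\subseteq\pu(\cX)$.
\end{proof}

\begin{lemma}\label{adjoint}
For $\cX\in\Reg(\cP)$ and any torsion class $\cT'$,
\[
\cT'\cap\cP\subseteq\cX\iff\cT'\subseteq\pd(\cX),
\qquad
\cX\subseteq\cP\setminus\cT'^\perp\iff\pd(\cX)\subseteq\cT'.
\]
\end{lemma}

\begin{proof}
Write $\cT=\pd(\cX)$. Both implications from right to left are immediate from
Lemma~\ref{sandwich}. By the same lemma, $\cT'\cap\cP\subseteq\cX$ implies that
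$\cT'\cap\cT^\perp$ contains no brick, and $\cX\subseteq\cP\setminus\cT'^\perp$
implies that $\cT\cap\cT'^\perp$ contains no brick. Apply Lemma~\ref{bricks} c).
\end{proof}

\section{Comparison with biclosed subcategories}\label{biclosed}

Let $\Lambda$ be the cluster-tilted algebra of a finite type quiver $Q$. In
\cite[Section 6]{GM}, biclosed subcategories are defined using only short exact
sequences with three indecomposable terms. By Lemmas~\ref{binary},
\ref{directedmerge}, and~\ref{clusterdirected}, that definition gives
$\mathcal{BIC}(Q)=\Bic(\ind\Lambda)$. Lemma~\ref{sandwich} shows that
$\pd(\cX)\subseteq\add\cX$. Thus $\pd(\cX)$ consists of the modules whose
quotients all lie in $\add\cX$, as in \cite{GM}.

The following theorem gives the exact range in which the main theorem of
\cite{GM} holds without modification. It has an analogue for graphs in
\cite{SW}.

\begin{theorem}\label{classification}
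For a quiver $Q$ of finite type, the following are equivalent:
\begin{itemize}
\item[a)] $\mathcal{BIC}(Q)$ is a lattice;
\item[b)] $\mathcal{BIC}(Q)=\Reg(\ind\Lambda)$;
\item[c)] no indecomposable $\Lambda$-module has an oriented cycle in its
support.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly b) implies a). Corollary~\ref{tree} and Lemma~\ref{dynkin} show that c)
implies b). Lemma~\ref{notlattice} shows that a) implies c).
\end{proof}

\begin{example}
Condition c) holds for type $\mathbb A$ quivers and for oriented cycles, by the
description of their string modules in \cite[Section 2]{GM}. It also holds for
Dynkin quivers. In that case Lemma~\ref{exact} identifies $\Reg(\ind\Lambda)$
with the biclosed sets of positive roots, that is, with the weak order. A further
example is an oriented $4$-cycle with one pendant arrow. This quiver has type
$\mathbb D_5$, and its full subtrees already support $20$ indecomposables, which
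is all of them. Condition c) fails in Example~\ref{D4}.
\end{example}

For a single Dynkin quiver, the next lemma is the known fact that the closure of
a co-closed set of positive roots is biclosed (see \cite{Dyer,BS}).

\begin{lemma}\label{dynkin}
Suppose that $\Lambda/\ann M$ is the path algebra of a Dynkin quiver for every
$M\in\ind\Lambda$. Then $\Reg(\ind\Lambda)=\Bic(\ind\Lambda)$.
\end{lemma}

\begin{proof}
The set $\cP=\ind\Lambda$ is mergeable by Lemma~\ref{directedmerge}. Let $\cX$ be
regular closed. The sets $\cU:=\cX^\circ$ and $\cV:=\cP\setminus\cX$ are disjoint
and co-closed, with $\ov\cU=\cP\setminus\cV$ and $\ov\cV=\cP\setminus\cU$. We
must show that $\cU\cup\cV=\cP$.

Otherwise, take $M\notin\cU\cup\cV$ of minimum length. By Lemma~\ref{binary} and
minimality, $M$ has decompositions $(A,B)$ and $(A',B')$ with $A,B\in\cU$ and
$A',B'\in\cV$. Their dimension vectors satisfy
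$\alpha+\beta=\alpha'+\beta'=\gamma$ in the root system of $\Lambda/\ann M$.
Since $(\alpha,\gamma)=1$, we may assume that $(\alpha,\alpha')>0$. As
$\alpha\ne\alpha'$, the vector $\varepsilon:=\alpha-\alpha'=\beta'-\beta$ is a
root. Let $E$ be the indecomposable with dimension vector $\pm\varepsilon$.

We now use Lemma~\ref{exact}. If $\varepsilon$ is positive, then $(A',E)$
decomposes $A$ and $(B,E)$ decomposes $B'$. If $\varepsilon$ is negative, then
$(B',E)$ decomposes $B$ and $(A,E)$ decomposes $A'$. In both cases the first
decomposition forces $E\in\cU$ and the second forces $E\in\cV$, a contradiction.
\end{proof}

\begin{remark}
For a representation-finite gentle algebra, the proof of Theorem~\ref{maincu} d)
can be run with the covering of the bound quiver by a tree. The indecomposables
of that covering are supported on type $\mathbb A$ paths, so Lemma~\ref{dynkin}
applies. One recovers the lattice of biclosed sets of strings of \cite{PPP}.
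\end{remark}

\begin{lemma}\label{notlattice}
Let $Q$ be of finite type. If the support of some indecomposable contains an
oriented cycle, then $\mathcal{BIC}(Q)$ is not a lattice.
\end{lemma}

\begin{proof}
Choose such an indecomposable $M$ of minimum length. Let $R$ be its support, let
$\gamma:=\dv M$, and let $q$ be the Euler form of $A:=\Lambda/\ann M$. This
algebra is representation-directed by Lemma~\ref{clusterdirected}. Write $S_k$
for the simple module at a vertex $k$, and put $e_k:=\dv S_k$.

\emph{Step 1: two removable vertices.}
Let $k$ be a vertex of $R$ with $(\gamma,e_k)>0$. From
$1\le q(\gamma-e_k)=2-(\gamma,e_k)$ we get $(\gamma,e_k)=1$, and
$\gamma-e_k=\dv M_k$ for an indecomposable $A$-module $M_k$. By minimality, the
support of $M_k$ has no oriented cycle. Hence $\gamma_k=1$. By
Corollary~\ref{tree}, the quiver $R-k$ is a tree, and all of its representations
are $A$-modules.

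Since $\sum_k\gamma_k(\gamma,e_k)=2$, there are at least two such vertices, say
$i$ and $j$. The vector $\nu:=\gamma-e_i-e_j$ has support $R-\{i,j\}$, which is
nonempty. We have
\[
1\le q(\nu)=1+(e_i,e_j),\qquad 1\le q(\gamma-e_i+e_j)=3-(e_i,e_j).
\]
Thus $q(\nu)\in\{1,2,3\}$.

\emph{Step 2: no indecomposable has dimension vector proportional to $\nu$.}
Suppose first that $q(\nu)=1$. Then $R-\{i,j\}$ is connected. Since $R-i$ and
$R-j$ are trees, each of $i$ and $j$ has exactly one neighbor in $R-\{i,j\}$. As
$R$ contains a cycle, $i$ and $j$ are joined by an arrow, say $a:j\to i$, and
deleting $a$ from $R$ leaves a tree. So $R$ has a unique cycle. It is chordless,
and therefore consists of $a$ and a path $w$ from $i$ to $j$.

Each arrow of $R$ other than $a$ lies in $R-i$ or $R-j$, and so belongs to the
quiver of $A$. That quiver has no oriented cycle, so it is the tree obtained by
deleting $a$. Any second chordless cycle of $Q$ through $a$ must leave $R$. Hence
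$w=0$ in $A$ by Proposition~\ref{relations}. Each proper subpath of $w$ avoids
$i$ or $j$, and so is nonzero in $A$. Thus $w$ is a minimal relation, and it
gives a nonzero $\Ext^2_A$ between $S_i$ and $S_j$ (see \cite{Bongartz}). There
is no $\Ext^1_A$ between them in either direction. It follows that
$(e_i,e_j)>0$, contradicting $q(\nu)=1$.

So $q(\nu)\in\{2,3\}$. An indecomposable $\Lambda$-module with dimension vector
$c\nu$ would be supported in $R-i$, and would thus be an $A$-module. This would
give $c^2q(\nu)=1$ with $c$ rational, which is impossible.

\emph{Step 3: two biclosed sets with no join.}
Let $W\subseteq\mathbb R^{Q_0}$ be the span of $e_i,e_j,\nu$. Choose linear forms
$x,y,z$ on $\mathbb R^{Q_0}$ that restrict to the coordinates in this basis.
Choose a linear form $\theta$ that vanishes on $W$, but not on any of the
finitely many dimension vectors of indecomposables outside $W$. On a dimension
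vector of an indecomposable in $W$, the forms $x,y,z$ are nonnegative. By Step~2,
$x$ and $y$ do not both vanish there.

For linear forms $f_1,f_2,f_3$, let $[f_1,f_2,f_3]$ be the set of indecomposables
on whose dimension vector $(f_1,f_2,f_3)$ is lexicographically greater than
$(0,0,0)$. This condition and its negation are both preserved by addition, so the
set is biclosed. Since $Q$ has no loops, each $\{S_k\}$ is also biclosed. Put
\[
\cB_1:=\{S_i\},\quad \cB_2:=[\theta,-x,z],\quad
\cB_3:=\ind\Lambda\setminus\{S_j\},\quad \cB_4:=[\theta,y,x-z].
\]
The modules $S_i$, $S_j$, $M_i$, $M_j$ have coordinates $(1,0,0)$, $(0,1,0)$,
$(0,1,1)$, $(1,0,1)$, respectively. Therefore
\[
M_i\in\cB_2,\qquad S_j\notin\cB_2,\qquad S_i\in\cB_4,\qquad M_j\notin\cB_4.
\]
An element of $\cB_2$ with $\theta=0$ has $x=0$, and hence $y>0$. So
$\cB_2\subseteq\cB_4$. It follows that $\cB_3$ and $\cB_4$ are both upper bounds
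of $\cB_1$ and $\cB_2$.

A join of $\cB_1$ and $\cB_2$ would therefore contain $S_i$ and $M_i$, and would
omit $S_j$ and $M_j$. By Lemma~\ref{exact}, both $(S_i,M_i)$ and $(S_j,M_j)$ are
decompositions of $M$. Being closed, the join would contain $M$. Being
co-closed, it would omit $M$. So no join exists.
\end{proof}

\section{Some lemmas on directed algebras}\label{additional}

This section depends only on Section~\ref{prelim} and on the definitions of
Section~\ref{regular}. The first lemma is classical for Dynkin quivers. We prove
it by the standard method of generic extensions (compare \cite{Reineke}).

\begin{lemma}\label{exact}
Let $A$ be representation-directed of global dimension at most $2$, and let
$X,Y,M\in\ind A$ satisfy $\dv X+\dv Y=\dv M$. Then $(X,Y)$ is a decomposition of
$M$.
\end{lemma}

\begin{proof}
By Proposition~\ref{directed} a), we may assume that $\Ext^1_A(X,Y)=0$. Consider
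the module structures on the vector space $X\oplus Y$ that are block upper
triangular, with diagonal blocks $X$ and $Y$. They form an affine space $Z$,
parametrized by the cocycles for $\Ext^1_A(Y,X)$. The variety of all module
structures has finitely many orbits under base change, and each is locally
closed. Hence one orbit $O$ meets $Z$ in a dense open subset. Choose
$E\in O\cap Z$, with exact sequence $0\to X\to E\to Y\to0$.

The tangent space of $Z$ at $E$ lies in that of $O$. The latter consists of the
coboundaries for $\Ext^1_A(E,E)$, since it contains them and both spaces have
dimension $(\dim E)^2-\dim\End_A(E)$. This says that the composite
\[
\Ext^1_A(Y,X)\longrightarrow\Ext^1_A(E,X)\longrightarrow\Ext^1_A(E,E)
\]
is zero. The first map is onto because $\Ext^1_A(X,X)=0$. The second is onto
because $\Ext^1_A(X,Y)=\Ext^1_A(Y,Y)=0$ implies $\Ext^1_A(E,Y)=0$. Therefore
$\Ext^1_A(E,E)=0$, and
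\[
1=q(\dv E)=\dim\End_A(E)+\dim\Ext^2_A(E,E).
\]
So $E$ is indecomposable, and $E\cong M$ by Proposition~\ref{directed} c).
\end{proof}

\begin{lemma}\label{directedmerge}
If $\Lambda$ is support-directed, then $\ind\Lambda$ is mergeable.
\end{lemma}

\begin{proof}
Fix $M\in\ind\Lambda$. The terms of any decomposition of $M$ are modules over
$\Lambda/\ann M$, so we work over this algebra and use
Proposition~\ref{directed} c).

Let $\gamma=\alpha_1+\dots+\alpha_r$ be any expression of a positive root as a
sum of $r\ge2$ positive roots. Since $(\gamma,\gamma)=2$, we may assume that
$(\gamma,\alpha_1)\ge1$. From
\[
1\le q(\gamma-\alpha_1)=2-(\gamma,\alpha_1)
\]
we see that $(\gamma,\alpha_1)=1$ and that $\beta:=\gamma-\alpha_1$ is a positive
root. Next, $(\alpha_2+\dots+\alpha_r,\alpha_1)=-1$, so we may assume that
$(\alpha_2,\alpha_1)\le-1$. From
\[
1\le q(\alpha_1+\alpha_2)=2+(\alpha_1,\alpha_2)
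\]
we see that $\delta:=\alpha_1+\alpha_2$ is a positive root.

The existence of $\beta$, Lemma~\ref{exact}, and induction on $r$ show that every
such expression comes from a decomposition of the corresponding indecomposable.
Now start with a decomposition of $M$, and apply this fact to
\[
\gamma=\alpha_1+\beta,\qquad \delta=\alpha_1+\alpha_2,\qquad
\gamma=\delta+\alpha_3+\dots+\alpha_r.
\]
We obtain the three conditions of Definition~\ref{mergeable}.
\end{proof}

\begin{lemma}\label{clusterdirected}
Cluster-tilted algebras of Dynkin type are support-directed.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{cluster}. Write an indecomposable module as
$M=\Hom_\cC(T,X)$, with $X\in\cD$ indecomposable. By
Proposition~\ref{clusterfacts} b), we can choose the representatives $T_i\in\cD$
so that $\Hom_\cD(F^dT_i,X)=0$ for all $i$ and all $d\ne0$.

Let $A$ be the quotient of the category $\widetilde T$ by the ideal generated by
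the objects $F^dT_i$ with $d\ne0$. We view it as a quotient algebra of
$\End_\cD(T)$. By Proposition~\ref{clusterfacts} c), the $A$-modules form a full
subcategory of $\cD/\widetilde T[1]$. Each indecomposable $A$-module comes from
an indecomposable $Y\in\cD$ with $\Hom_\cD(T,Y)\ne0$, so there are finitely many.
A cycle of nonzero non-isomorphisms between them would lift to $\cD$. Hence $A$
is representation-directed.

The algebra $\Lambda=\bigoplus_d\Hom_\cD(F^dT,T)$ is graded, and the graded
module $M=\bigoplus_d\Hom_\cD(F^dT,X)$ is concentrated in degree zero. So the
components of $\Lambda$ of nonzero degree annihilate $M$. The degree zero
component $\End_\cD(T)$ acts through $A$, by our choice of representatives. Thus
$\Lambda/\ann M$ is a quotient of $A$, and is representation-directed.
\end{proof}

\end{document}
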